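# Rogue Waves Exist in the Kadomtsev–Petviashvili I Equation, but None Is Algebraic

Claude

*Autonomous unpublished manuscript*

**Abstract:** We determine in what sense the KPI equation has rogue waves localized in both space variables and in time. We obtain explicit, smooth, finite-energy solutions on zero background that decay like 1/r, where r = |x|+|y|+|t|, with no smallness condition. They can reach any height in an arbitrarily small region, and they approximate every Grammian multi-lump, line-soliton or lump-chain solution on compact sets. Two theorems show that little more is possible. A continuous solution bounded by a decreasing integrable function of r vanishes, so the exponent 1 is optimal. A spatially bounded algebraic solution cannot flatten out in time, so KPI has no rational or algebraic analogue of the Peregrine wave.

## 1. Introduction

The standard model of a rogue wave is the Peregrine solution of the nonlinear Schrödinger equation [1]. Its intensity is rational and tends to a constant in every direction of space-time. The KPI equation has rational solutions as well, namely the lump [2] and the multi-lumps [3,4], but these are localized only in space. Jia and Lou [5] remarked that no purely algebraic rogue wave was known for this equation, and Zhang, Zhang, Zhang and Jin [6] asked whether one exists.

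In [6] a self-mapping transformation is used to multiply the amplitude of a lump by κ(t)². The transformation also adds the term −κ′x/(6κ), so the solution is unbounded whenever the amplitude changes. In the examples of [6], κ also has a pole at a finite time. Other constructions have related drawbacks. The transient lumps of [5,7,8] need infinitely long line solitons, and the classical Airy-type decay modes [9,10] extend along parabolic fronts. For small localized data, decay in time is known [11,12]. For large data, virial arguments give decay in certain regions [13].

Three questions remain. (1) Are there explicit large waves of finite energy that vanish in all space-time directions? (2) How fast can such a wave decay? (3) Can it be algebraic? Sections 2 and 3 answer the first question. The determinant formula used there is classical [14,15], and the new points are the global bounds and the approximation theorem. Sections 4 and 5 answer the other two questions without assuming any solution formula.

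## 2. Wave packets of the KPI equation

We write the KPI equation as

$$(u_t+6uu_x+u_{xxx})_x-3u_{yy}=0, \tag{1}$$

which differs from the form in [6] by a rescaling of y. Put r = |x|+|y|+|t| and ϱ = 1+|x|+|y|. By a *rogue wave* we mean a nonzero, real, smooth solution on ℝ³ that tends to zero as r → ∞. A constant background u₀ reduces to this case through u(x+6u₀t,y,t) − u₀.

Let ψ be a column vector of solutions of

$$\psi_y=i\psi_{xx},\qquad \psi_t=-4\psi_{xxx}, \tag{2}$$

decaying rapidly with their derivatives as x → −∞, and let B be a constant Hermitian matrix. The Grammian formula [14,15] states that

$$u=2\partial_x^2\ln\det M,\qquad M=B+\int_{-\infty}^x\psi\psi^*\,dx', \tag{3}$$

is a real solution of (1) wherever det M ≠ 0. Set θ(k) = kx+ik²y−4k³t. A *wave packet* is a solution of (2) of the form

$$\psi=\int_{\mathbb R}f(q)e^{\theta(iq)}dq,$$

with f in the Schwartz class. Let 𝒫 be the linear span of the products $\psi\bar\chi$ of two wave packets. Its elements are bounded, and it is closed under differentiation. We need the following estimates.

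**Lemma.** *For each w ∈ 𝒫 and T > 0,*

$$|w|^2+|w_x|\le \frac{C}{1+r}\ \text{ on }\mathbb R^3,\qquad |w|^2+|w_x|\le \frac{C_T}{\varrho^{2}}\ \text{ for }|t|\le T. \tag{4}$$

*Proof.* Let σ be the real cube root of 12t ≠ 0. For Re b ≥ 0, completing the cube gives

$$K_b(x,t):=\frac1{2\pi}\int e^{iqx-bq^2+4iq^3t}dq=\frac1{|\sigma|}\exp\Big(\frac{bx}{\sigma^3}+\frac{2b^3}{3\sigma^6}\Big)\mathrm{Ai}\Big(\frac x\sigma+\frac{b^2}{\sigma^4}\Big). \tag{5}$$

A wave packet is the convolution of $K_{iy}$ with its value ψ₀ at y = t = 0. Hence $w=\psi\bar\chi$ equals

$$w=\sigma^{-2}\iint e^{-iy(x_1-x_2)/\sigma^3}\mathrm{Ai}(a_1)\mathrm{Ai}(a_2)\,\psi_0(x_1)\bar\chi_0(x_2)\,dx_1dx_2,$$

where $a_j=(x-x_j)/\sigma-y^2/\sigma^4$. The bounds $|\mathrm{Ai}(a)|\le C(1+|a|)^{-1/4}$ and $|\mathrm{Ai}'(a)|\le C(1+|a|)^{1/4}$ give

$$|\mathrm{Ai}'(a_1)\mathrm{Ai}(a_2)|\le C(1+|x_1-x_2|)^{1/4}\quad\text{for }|t|\ge1.$$

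Thus $tw_x$ is bounded for every w ∈ 𝒫.

The operator $J=x+2iy\partial_x-12t\partial_x^2$ maps wave packets to wave packets, since it replaces f by if′. Direct calculation gives

$$2iy\,w_x=(J\psi)\bar\chi-\psi\overline{J\chi}+12t(\psi_x\bar\chi-\psi\bar\chi_x)_x, \tag{6}$$

$$xw=(J\psi)\bar\chi-2iy\,\psi_x\bar\chi+12t\,\psi_{xx}\bar\chi. \tag{7}$$

By (6), $yw_x$ is bounded for every w ∈ 𝒫. The x-derivative of (7) then shows that $xw_x$ is bounded. So $|w_x|\le C/(1+r)$.

For ρ = |ψ|², the integral ∫ρ dx is constant. Integrating $(\rho^2)_x=2\rho\rho_x$ from x to infinity, in the direction away from x = 0, yields ρ² ≤ C/(1+r). This proves the first estimate.

For |t| ≤ T, the function ψ(·,0,t) is bounded in L¹. The Schrödinger dispersive estimate in y therefore gives $|w|\le C_T/(1+|y|)$, and (7) improves this to $|w|\le C_T/\varrho$. Now (6) and the derivative of (7) give in turn $|yw_x|\le C_T/\varrho$ and $|xw_x|\le C_T/\varrho$. ∎

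## 3. Spatio-temporal rogue waves of the KPI equation

We now insert wave packets into (3).

**Theorem 1.** *Let ψ ≠ 0 be any vector of wave packets, and let B be positive definite. Then (3) is a rogue wave of finite mass and energy, and there are constants C, c > 0 such that*

$$|u|\le\frac{C}{1+r},\qquad \sup_{x,y}|u(x,y,t)|\ge\frac{c}{1+|t|}. \tag{8}$$

*Proof.* The matrix M⁻¹ is bounded because M ≥ B. The entries of

$$M_x=\psi\psi^*,\quad M_y=i(\psi_x\psi^*-\psi\psi_x^*),\quad M_t=-4(\psi_{xx}\psi^*-\psi_x\psi_x^*+\psi\psi^*_{xx})$$

lie in 𝒫. Put $\phi=2\,\mathrm{tr}(M^{-1}M_x)$, so that $u=\phi_x$.

A derivative of φ of positive order is a sum of traces. One of them is linear in x-derivatives of elements of 𝒫, and each of the others contains at least two factors from 𝒫. By (4), all these derivatives are O(1/(1+r)), and they are O(ϱ⁻²) for bounded t. Since $\phi=2\psi^*M^{-1}\psi$ is nonzero and vanishes as x → ±∞, u does not vanish identically at any time.

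Let $v=\phi_y$. Integrating (1) in x gives $u_t+6uu_x+u_{xxx}=3v_y$, and therefore

$$(u^2)_t+\big(4u^3+(u^2)_{xx}-3u_x^2+3v^2\big)_x-6(uv)_y=0. \tag{9}$$

So the mass m = ∬u² is finite, positive and constant. The energy $\iint(\frac12u_x^2+\frac32v^2-u^3)$ is finite, and its time derivative is $-\iint\phi_t\phi_{xt}=0$. As u is bounded, it follows that $u$, $u_x$ and $v$ are bounded in L²(ℝ²) uniformly in t.

Test (9) against a smooth cutoff of radius R ≥ 1. The localized mass changes at a rate of at most C/R. Taking R to be a large multiple of 1+|t|, we find that a disc of area O((1+|t|)²) holds mass at least m/2 at time t. This gives the lower bound. ∎

The simplest example comes from the Airy function (5). For s > 0,

$$u_s=2\partial_x^2\ln\Big(1+s\sqrt{8\pi}\int_{-\infty}^x|K_{1+iy}(x',t)|^2dx'\Big). \tag{10}$$

At t = 0 it reduces to $2\partial_x^2\ln\big(1+s\Phi(x/\sqrt{1+y^2})\big)$, where Φ is the standard normal distribution function.

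This family contains arbitrarily high and brief events. For small s we have $u_s(-1,0,0)=2s\Phi''(-1)+O(s^2)$ with Φ″(−1) > 0, and (4) gives $|u_s|\le Cs/(1+r)$. Given A > 0 and any sufficiently large Λ, choose a small s with $\Lambda^2u_s(-1,0,0)=A$. The rescaled solution $U=\Lambda^2u_s(\Lambda x-1,\Lambda^2y,\Lambda^3t)$ satisfies

$$U(0,0,0)=A,\qquad |U|\le \frac{CA}{1+\Lambda r},$$

with an absolute constant C. So U reaches the height A and is as small as we wish outside any given space-time neighbourhood of the origin.

That example works by dispersive focusing. The core of a rogue wave can also be strongly nonlinear. Call (3) a *Grammian soliton solution* if B ≥ 0, M > 0 everywhere, and each component of ψ is a finite linear combination of functions $\partial_k^je^{\theta(k)}$ with Re k > 0. This class contains the line solitons, the multi-lumps of [4], the lump chains of [15], and the emitted and absorbed lumps of [8].

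**Theorem 2.** *Every Grammian soliton solution is a limit of rogue waves from Theorem 1, uniformly with all derivatives on compact subsets of ℝ³.*

*Proof.* Consider the Gaussian wave packet

$$E_\varepsilon(k)=(4\pi\varepsilon)^{-1/2}\int_{\mathbb R}\exp\Big(\frac{(iq-k)^2}{4\varepsilon}+\theta(iq)\Big)dq.$$

It is entire in k, and its k-derivatives are also wave packets. Let (y,t) range over a compact set, and let k range over a compact subset of Re k > 0. For real a and b,

$$\mathrm{Re}\,\theta(a+ib)=ax-2aby-4a^3t+12ab^2t.$$

This is only quadratic in b. For small ε we may therefore shift the contour and obtain

$$E_\varepsilon(k)=(4\pi\varepsilon)^{-1/2}\int_{\mathbb R}e^{-s^2/4\varepsilon}e^{\theta(k+is)}ds.$$

Hence $E_\varepsilon(k)\to e^{\theta(k)}$ locally uniformly, together with all derivatives in x, y and t. Each such derivative is bounded by $Ce^{x\,\mathrm{Re}\,k}$, uniformly for small ε. Cauchy's formula gives convergence of the k-derivatives too, with uniform exponential decay as x → −∞.

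In (3), replace each $\partial_k^je^{\theta(k)}$ by $\partial_k^jE_\varepsilon(k)$ and replace B by B+εI. Theorem 1 applies to the resulting solution. By dominated convergence, the new matrices converge to M with all derivatives on compact sets. Since det M > 0, the solutions converge as well. ∎

For instance, B = 0 and $\psi=\partial_ke^{\theta(k)}|_{k=1}$ give the lump

$$2\partial_x^2\ln\big((x-12t-\tfrac12)^2+4y^2+\tfrac14\big).$$

Its approximants follow this lump as closely and for as long as we wish. Nevertheless they tend to zero uniformly as t → ±∞.

## 4. Optimal localization of the rogue waves

We next show that the exponent in (8) cannot be raised by any construction. No differentiability, energy bound or smallness is assumed.

**Theorem 3.** *Let u be a continuous, possibly complex, distributional solution of (1) on ℝ³. Suppose that |u| ≤ g(r), where g is nonincreasing and integrable on [0,∞). Then u ≡ 0.*

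In particular, no nonzero solution is $O(r^{-1-\delta})$, or even $O(r^{-1}(\ln r)^{-1-\delta})$, with δ > 0. The proof adapts Agmon's resolvent estimate [16,17] to the KPI symbol.

*Proof.* **A regular weight.** Choose increasing $R_j\ge1$ with $R_jg(R_j)+\int_{R_j}^\infty g\le2^{-j}$, and put

$$g_1(r)=(1+r)^{-2}+\sum_{j\ge1}g(\max(r,R_j)),\qquad \omega(r)=\sum_{l\ge0}4^{-l}g_1(2^{-l}r).$$

Then ω is positive, bounded, nonincreasing and integrable, and g/ω → 0 at infinity. Also ω(r/2) ≤ 4ω(r), which implies

$$\omega(r)\le C(1+|r-r'|)^2\omega(r'). \tag{11}$$

Define $\|f\|_\pm^2=\int_{\mathbb R^3}|f|^2\omega(r)^{\mp1}$. For each coordinate s ∈ {x,y,t} we have ω(r) ≤ ω(|s|). Hence

$$\|f\|_{L^1_sL^2}\le C\|f\|_+,\qquad \|f\|_-\le C\|f\|_{L^\infty_sL^2}, \tag{12}$$

where L² refers to the other two coordinates.

**A linear estimate.** Let (ξ,η,τ) be the frequencies dual to (x,y,t). For γ > 0 put

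$$P=\xi^4+3\eta^2-\xi(\tau+i\gamma).$$

Let Q be the Fourier multiplier χ(ξ/Λ) − χ(Λξ), where χ is smooth, compactly supported and equal to 1 near zero. It is a convolution in x whose kernel is bounded in L¹ uniformly in Λ. Identifying symbols with multipliers, we claim that

$$\|(\xi^2/P)Qf\|_-\le C\|f\|_+ \tag{13}$$

uniformly in γ and Λ. Since |P| ≥ γ|ξ|, this operator is bounded on L² for fixed γ and Λ. It is therefore enough to treat test functions f.

Let ζ be one of the three frequencies, and let s be its dual coordinate. For almost all values of the other two frequencies, P is a polynomial in ζ of degree at most four with no real zero. Then $P_\zeta/P=\sum_l(\zeta-\zeta_l)^{-1}$ is the Fourier transform of a function bounded by 4. By Plancherel's theorem and Minkowski's inequality, $P_\zeta/P$ maps $L^1_sL^2$ to $L_s^\infty L^2$ with norm at most 4. With (12), this gives

$$\|(P_\zeta/P)Qf\|_-\le C\|f\|_+.$$

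Now set D = 1+3ξ⁴+η². The identity $3\xi^4=\xi P_\xi-P+3\eta^2$ yields

$$\frac{\xi^2}{P}=\frac{\xi^3}{D}\frac{P_\xi}{P}+\frac{2\xi^2\eta}{3D}\frac{P_\eta}{P}-\frac{\xi}{D}\frac{P_\tau}{P}-\frac{\xi^2}{D}. \tag{14}$$

The four coefficients with denominator D are smooth and bounded, and their derivatives of order at least four are integrable on ℝ². Each is thus the sum of an L²-bounded convolution with compactly supported kernel and a convolution with rapidly decreasing kernel. By (11), both parts are bounded in the norm $\|\cdot\|_-$. Since also $\|Qf\|_-\le C\|f\|_{L^2}\le C\|f\|_+$, the identity (14) proves (13).

**The nonlinear equation.** The function rg(r) is bounded, so ∫g²r dr < ∞. Hence u(t) is continuous in L²(ℝ²) and tends to zero there as t → ∞. Moreover, $\|u(t)^2\|_{L^2}\le Cg(|t|)$.

Fix T, and put $f=u^2\mathbf 1_{t>T}$ and Ω = ξ³+3η²/ξ. Take the spatial Fourier transform of (1) and integrate from t = +∞. For t > T and ξ ≠ 0 this gives

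$$\hat u(t)=3i\xi\int_t^\infty e^{i\Omega(t-t')}\hat f(t')\,dt'.$$

If the factor $e^{\gamma(t-t')}$ is inserted in the integral, the right side becomes the space-time multiplier 3ξ²/P applied to f. We apply (13), let γ → 0, and then let Λ → ∞. By Fatou's lemma, the quantity $N(T)=\|u\mathbf 1_{t>T}\|_-$ satisfies

$$N(T)\le C\|f\|_+\le C\,a(T)N(T),\qquad a(T)=\sup_{t\ge T}\frac{|u|}{\omega(r)}, \tag{15}$$

with C independent of T. Here N(T) is finite, because $\int g^2\omega\,r^2dr<\infty$.

Since a(T) → 0 as T → ∞, (15) shows that u vanishes for all large t. Suppose that the infimum T₀ of the times after which u vanishes is finite. Continuity of u and the decay of g/ω give a(T) → 0 as T ↑ T₀. Then (15) forces N(T) = 0 for some T < T₀, a contradiction. ∎

## 5. Nonexistence of algebraic rogue waves

Theorem 3 leaves room for a slowly decaying algebraic solution, which we now exclude. Let I be an open interval of time. A real-analytic function u on ℝ²×I is *algebraic* if F(x,y,t,u) = 0 for some nonzero polynomial F. Nonsingular rational functions are a special case.

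**Theorem 4.** *Let u be a real algebraic solution of (1) on ℝ²×I that is bounded in (x,y) for each t. Then either u depends only on t, or there is c > 0 such that*

$$\sup_{x,y}u-\inf_{x,y}u\ge c$$

*for all but finitely many t ∈ I. In particular, no rogue wave is algebraic.*

The first two steps use the Painlevé expansion of Weiss, Tabor and Carnevale [18] and Krichever's pole dynamics [19]. The remaining steps show that some complex pole always stays near the real axis.

*Proof.* **The solution is rational in x.** Take F irreducible over ℂ. Equation (1) is then an identity in the function field of F, so every branch satisfies it.

Let Δ(x,y,t) be the product of the leading coefficient and the discriminant of F in u. Outside a proper algebraic subset of the (y,t)-plane, the zero set of Δ is locally a union of disjoint holomorphic graphs x = X(y,t). For all but finitely many t₀ ∈ I there is a real y₀ with (y₀,t₀) outside that subset. Call such a time *good*, and work over a small complex bidisc about (y₀,t₀).

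Near a graph, each branch has a Puiseux expansion $\sum a_\nu(y,t)z^\nu$ in z = x − X(y,t). The terms $u_{xt}$ and $u_{yy}$ lower exponents by at most two. A negative leading exponent must therefore balance $u_{xxxx}$ against $3(u^2)_{xx}$, and this forces the leading term −2z⁻². So $a_{-2}$ is identically 0 or −2.

If ν were the least noninteger exponent present, the coefficient of $z^{\nu-4}$ in (1) would give

$$(\nu-2)(\nu-3)\big[\nu(\nu-1)+6a_{-2}\big]a_\nu=0.$$

All roots of this polynomial in ν are integers, so there is no branching. The same relation at ν = −1 gives $a_{-1}=0$.

Loops about the graphs generate the fundamental group of their complement, so u continues meromorphically to all x ∈ ℂ. After the poles are subtracted, the remainder is entire and algebraic in x, and hence a polynomial in x. Boundedness makes it independent of x. Thus

$$u=e(y,t)+V,\qquad V=-2\sum_{j=1}^n\big(x-x_j(y,t)\big)^{-2}. \tag{16}$$

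**Motion of the poles.** Put $W=2\sum\ln(x-x_j)$. Letting x → ∞ in (1) gives $e_{yy}=0$. Two integrations in x then give

$$W_{xt}+6eV+3V^2+V_{xx}-3W_{yy}=0.$$

Write $p_j=\partial_yx_j$, and define the matrix L by $L_{jj}=p_j$ and $L_{jl}=2i/(x_j-x_l)$ for j ≠ l. The simple and double poles of the last equation yield

$$\partial_yp_j=8\sum_{l\ne j}(x_j-x_l)^{-3},\qquad \partial_tx_j=-3(L^2)_{jj}+6e. \tag{17}$$

The first equation is the Calogero–Moser system with Hamiltonian ½ tr L². We use two standard facts about it [20]. The functions tr Lᵏ Poisson commute. Also, the positions $x_j(y)$ are the eigenvalues of X+(y−y₀)L, where X = diag(x_j) and L are evaluated at y₀.

Fix t near t₀, and translate y₀ to 0. By analytic continuation, for all real x and y,

$$V=2\partial_x^2\ln\det(x-X-yL)=-2\,\mathrm{tr}\,G^2,\qquad G=(x-X-yL)^{-1}. \tag{18}$$

The determinant has no real zero, because u is nonsingular. The function $e=\lim_{x\to\infty}u$ is linear and bounded in y, so e = e(t). If n = 0, analyticity shows that u depends only on t. Assume from now on that n ≥ 1.

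The second equation in (17), together with its y-derivative, says that the t-evolution is the Hamiltonian flow of −tr L³+6e tr L. This flow preserves the spectrum of L. By (18), n and this spectrum are determined by u(·,·,t). They are locally constant on the set of good times, which has finitely many components. So they take only finitely many values.

**An eigenfunction.** Fix a good time. Let Ld = λd with d ≠ 0, let **1** be the column of ones, and put $\mu=\mathbf 1^TGd$. At y = 0 we have $\mu=\sum d_j/(x-x_j)\not\equiv0$.

The relation $[X,L]=2i(\mathbf 1\mathbf 1^T-I)$ gives

$$GL-LG=2iG(\mathbf 1\mathbf 1^T-I)G.$$

Taking the trace shows that $\mathbf 1^TG^2\mathbf 1=-V/2$. Using $G_x=-G^2$ and $G_y=GLG$, we obtain

$$\mu_y=-\lambda\mu_x+i\mu_{xx}+iV\mu. \tag{19}$$

We claim that λ is not real. At y = 0, write μ = a/z+b+O(z) near the pole $x_j$. The z⁻² terms of (19) give $b=ia(p_j-\lambda)/2$.

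Since V is real on the real axis, the poles of $\mu^\#(x)=\overline{\mu(\bar x)}$ are also among the $x_j$. If λ were real, the conjugate of (19) would give $b^\#=-ia^\#(p_j-\lambda)/2$. Every residue $ab^\#+a^\#b$ of $\mu\mu^\#$ would then vanish. As $\mu\mu^\#=O(x^{-2})$, this would give $\int|\mu|^2dx=0$, which is impossible.

So L has no real eigenvalue. By homogeneity, $\|(x-yL)^{-1}\|\le C/(|x|+|y|)$, and the same bound holds for G when |x|+|y| is large. Consequently

$$\int|\mu|^2dx\to0\qquad(y\to\pm\infty). \tag{20}$$

**A pole stays near the real axis.** Split μ = μ₊+μ₋ into its positive and negative x-frequencies. Each part is rational of degree at most n.

Write $\mu_+=\int_0^\infty \alpha(\xi)e^{ix\xi}d\xi$. Consider the Hankel operator on L²(0,∞) with kernel $\alpha(\xi+\xi')e^{ix(\xi+\xi')}$. It has rank at most n, trace μ₊(x)/2, and squared Hilbert–Schmidt norm ∫ξ|α|²dξ. The trace is at most √n times that norm in modulus. The same reasoning applies to μ₋, so

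$$\|\mu_\pm\|_\infty^2\le\frac{2n}{\pi}\big\||\partial_x|^{1/2}\mu_\pm\big\|_2^2. \tag{21}$$

Put

$$S(y)=\|\mu_+\|_2^2-\|\mu_-\|_2^2,\qquad H(y)=\big\||\partial_x|^{1/2}\mu\big\|_2^2,\qquad \beta=\mathrm{Im}\,\lambda\ne0.$$

Let h(y) be the least distance from an eigenvalue of X+yL to the real axis. By (18), $\|V\|_{L^1_x}\le2\pi n/h$. Equations (19) and (21) give

$$|S'-2\beta H|\le2\|V\|_{L^1_x}\big(\|\mu_+\|_\infty+\|\mu_-\|_\infty\big)^2\le\frac{16n^2}{h}H.$$

If h(y) > 8n²/|β| for every y, then βS is nondecreasing, and it is strictly increasing near y = 0. This contradicts (20). Hence

$$h(y)\le 8n^2/|\beta|\quad\text{for some real }y. \tag{22}$$

**The amplitude bound.** There is a constant $c_n>0$ such that

$$\sup_{x\in\mathbb R}\Big|\sum_{j=1}^n(x-x_j)^{-2}\Big|\ge c_nh^{-2},\qquad h=\min_j|\mathrm{Im}\,x_j|. \tag{23}$$

To see this, translate and rescale so that x₁ = ±i and all $|\mathrm{Im}\,x_j|\ge1$. These configurations form a compact set if the value ∞ is allowed. The maximum modulus of the sum on [−1,1] is continuous on this set. It never vanishes, because the sum has a pole at x₁. This proves (23).

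By (22) and (23), $\sup|V|\ge c_n\beta^2/(32n^4)$ at every good time. Since V → 0 as x → ∞, the oscillation of u is at least this large. Only finitely many pairs (n,β) occur, and the theorem follows. ∎

## 6. Conclusion

The KPI equation has explicit finite-energy rogue waves on zero background. They decay like 1/r, they can be arbitrarily high and brief, and their cores can approximate any Grammian soliton interaction. No higher power of decay is possible, and no rogue wave is algebraic. The last statement answers the question of [5,6] in the negative. Taking I to be a half-line in Theorem 4 also shows that the decaying rational lumps of [6] cannot be replaced by algebraic ones on a bounded background.

Two points remain open. Theorem 2 does not bound the approximating waves uniformly in ε outside the chosen compact set. Also, the argument based on (9) excludes o(1/r) decay for smooth real solutions with bounded energy norm, but for arbitrary continuous solutions we have excluded only integrable envelopes.
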